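\documentclass[10pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hl}{\underline{h}}
\newcommand{\hu}{\overline{h}}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\area}{\operatorname{area}}

\title{Growth exists above the square-root threshold\\ in sparse unimodular random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ab\'ert, Fr\k{a}czyk and Hayes proved that a unimodular random tree with degrees at most $d$ has a growth rate once its upper growth rate exceeds $\sqrt{d-1}$. Mester and Tim\'ar showed that this fails for general graphs. We prove that it holds for planar graphs, and in every proper minor-closed class. More generally, for every unimodular random graph of bounded degree whose upper growth is above the threshold, we bound the gap between upper and lower growth in terms of the density of shallow minors. We deduce a similar dichotomy for unimodular random surfaces of genus zero. In particular, Ab\'ert's conjecture on the growth of negatively curved surfaces holds for simply connected surfaces with curvature in $[-4,-1]$, and the constant $4$ cannot be increased.
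\end{abstract}

\section*{Introduction}

For a connected graph $G$ of bounded degree, write $B_r(x)$ and $S_r(x)$ for the ball and the sphere of radius $r$ around a vertex $x$, and put
$$\hl=\liminf_{r\to\infty}\frac1r\log|B_r(x)|,\qquad \hu=\limsup_{r\to\infty}\frac1r\log|B_r(x)|.$$
Neither number depends on $x$. We call $e^{\hl}$ and $e^{\hu}$ the {\it lower} and {\it upper growth rates}, and say that $G$ {\it has a growth rate} if they agree.

A random rooted graph $(G,o)$ is {\it unimodular} if it obeys the mass transport principle: $\E\sum_xF(G,o,x)=\E\sum_xF(G,x,o)$ for every Borel $F\ge0$; see \cite{AL}. Kaimanovich asked whether such graphs always have a growth rate, and Tim\'ar \cite{T} found a tree that does not. Ab\'ert, Fr\k{a}czyk and Hayes \cite{AFH} then discovered a threshold: a unimodular random tree with degrees at most $d$ has a growth rate whenever its upper growth rate exceeds $\sqrt{d-1}$. They asked whether cycles can be allowed. Mester and Tim\'ar \cite{MT} showed that in general they cannot, by building a graph with upper growth rate $d-1$ and lower growth rate $1$. This leaves open which property of trees is responsible for the threshold. We show that the absence of dense minors is enough.

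\begin{theorem}\label{t.minor}
Let $(G,o)$ be a unimodular random graph with degrees at most $d$, where $d\ge3$, which a.s.\ has no $K_t$ minor. Then a.s., if the upper growth rate of $G$ exceeds $\sqrt{d-1}$, then $G$ has a growth rate.

Moreover, for every $g>\sqrt{d-1}$ there is a constant $C=C(d,t,g)$ such that if the lower growth rate is a.s.\ at most $g$, then $\E|B_r(o)|\le Cg^r$ for all $r$.
\end{theorem}

The theorem covers all planar graphs, with any number of ends. Together with \cite{MT}, it shows that the only minor-closed class in which the dichotomy of \cite{AFH} fails is the class of all graphs. Its second part says that a large expected volume at a single radius forces, with positive probability, large volume at all large radii.

The method gives information about every unimodular random graph of bounded degree. To state it we need two more exponents. Let $b_r=\sup_x|B_r(x)|$. A finite simple graph $H$ is a {\it depth-$r$ minor} of $G$ if its vertices can be represented by disjoint subsets of $V(G)$, each inducing a connected subgraph of radius at most $r$, so that adjacent vertices of $H$ are represented by sets joined by an edge. As in \cite{NO}, let $\nabla_r$ be the least number (which we take to be at least $1$) such that $|E(H)|\le\nabla_r|V(H)|$ for all such $H$. Put
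$$\omega=\lim_{r\to\infty}\frac1r\log b_r,\qquad \nu=\limsup_{r\to\infty}\frac1r\log\nabla_r .$$
The first limit exists by submultiplicativity. If the degrees are at most $d$, then $\nu\le\omega\le\log(d-1)$. Graphs with $\nu=0$ are said to have {\it subexponential expansion}.

\begin{theorem}\label{t.main}
Every unimodular random graph $(G,o)$ of bounded degree a.s.\ satisfies
$$(\hu-\hl)\,(2\hu-\omega)\le 2\,\hu\,\nu .$$
In particular, if $\nu=0$ and $\hu>\omega/2$, then $G$ has a growth rate. If in addition $(G,o)$ is ergodic, then $\hu=\lim_r\frac1r\log\E|B_r(o)|$, and $(G,o)$ is not hyperfinite.
\end{theorem}

Thus growth can fail to exist above the threshold only in the presence of exponentially dense shallow minors. In the example of \cite{MT} we have $\hl=0$ and $\hu=\omega$, so $\nu\ge\omega/2$ is forced.

The condition $\nu=0$ holds far beyond minor-closed classes. A {\it balanced separator} of an $N$-vertex graph is a vertex set whose removal leaves components of size at most $2N/3$. Dvo\v{r}\'ak and Norin \cite{DN} proved that if, for some $\eps>0$, all $N$-vertex subgraphs of $G$ have balanced separators of size $O(N^{1-\eps})$, then $\nabla_r$ is bounded by a polynomial in $r$. Every Gromov hyperbolic graph of bounded degree has such separators, by \cite{BS} and \cite[Lemma 1.3 and Proposition 4.1]{BST}, and therefore so do all its subgraphs. For instance, take any invariant percolation on a Cayley graph of a hyperbolic group, and let $g$ be the growth rate of the Cayley graph. Then a.s.\ every cluster whose upper growth rate in its intrinsic metric exceeds $\sqrt g$ has an intrinsic growth rate.

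Both hypotheses of the dichotomy are needed. The strict inequality $\hu>\omega/2$ cannot be relaxed, even for trees (Construction 1). There are also graphs above the threshold with arbitrarily small $\nu>0$ and with $\hu-\hl\ge\nu/6$, for which Theorem \ref{t.main} is sharp up to a constant factor (Construction 2).

We next turn to Riemannian surfaces, always complete and connected. Here $\hl$ and $\hu$ are defined through the areas of balls, and unimodularity is the mass transport principle with sums replaced by integrals \cite{AB}. A surface has {\it genus zero} if it is homeomorphic to an open subset of the sphere.

\begin{theorem}\label{t.surface}
Let $(M,o)$ be a unimodular random surface of genus zero with curvature at least $-1$, in which the areas of unit balls are bounded below by a positive constant. Then a.s., if $\hu>1/2$, then $\hl=\hu$.
\end{theorem}

No upper bound on the curvature is assumed. Ab\'ert conjectured that every unimodular random surface of bounded negative curvature has a growth rate (see \cite{MT}). For simply connected surfaces, the following result determines exactly how much pinching this requires.

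\begin{theorem}\label{t.abert}
Every unimodular random simply connected surface with curvature in $[-4,-1]$ a.s.\ has a growth rate. For every $K>2$ there is one with curvature in $[-K^2,-1]$ that a.s.\ has none.
\end{theorem}

For universal covers of finite-volume manifolds, the role of quarter-pinching was found by Dal'Bo, Peign\'e, Picaud and Sambusetti \cite{DPPS}. They proved that quarter-pinched covers have a growth rate, and they built negatively pinched covers that do not. Such covers are unimodular, so the counterexample in Theorem \ref{t.abert} is essentially theirs, although its bearing on Ab\'ert's conjecture seems not to have been noticed. We include it as Construction 3, to check that every $K>2$ works.

The proof of Theorems \ref{t.minor} and \ref{t.main} takes place at a single scale. If the upper growth is large, then for a suitable $n$ there are invariant vertex sets $U$ and $V$ with many pairs at distance $n$. Above the threshold, the geodesics between these pairs must begin to branch soon after they start (Section \ref{s.scale}). If too many of them ended at the same vertices, they would then produce a dense shallow minor (Section \ref{s.pairs}). So finite subsets of $U$ and $V$ expand almost without loss, and this can be iterated. We do not use the theorem of \cite{AFH} or its random walk methods, so we also obtain a short new proof for trees.

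A unimodular random graph is {\it ergodic} if every event that does not depend on the root has probability $0$ or $1$. In that case $\hl$, $\hu$, $b_r$ and $\nabla_r$ are a.s.\ constant. Every unimodular law is a mixture of ergodic ones \cite[Section 4]{AL}. We call $(G,o)$ {\it hyperfinite} if for every $\eps>0$ there is a random partition of $V(G)$ into finite classes, jointly unimodular with $G$, such that $o$ has a neighbor outside its class with probability at most $\eps$. An {\it invariant set} is a Borel set $U$ of isomorphism classes of rooted graphs. We write $x\in U$ if $(G,x)\in U$, and $\mu(U)=\mathbb P(o\in U)$.

\section{Counting pairs with shallow minors}\label{s.pairs}

This section is deterministic. The lemma below combines random sampling in the style of Clarkson and Shor \cite{CS} with the contraction of balls to the vertices of a minor. The same combination was used by Bousquet et al.\ \cite{Bo} for packing and covering balls in minor-free graphs. We need a version with two different sampling rates and with control on the depth.

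\begin{lemma}\label{l.pairs}
Let $G$ be a connected graph of bounded degree, let $1\le m<n$ be integers, and let $\alpha,\beta>0$. Let $X,Y\subset V(G)$ be finite, and let $\mathcal P\subset X\times Y$ be a set of pairs at distance exactly $n$. Suppose that for every $(x,y)\in\mathcal P$ there is a vertex $z$ with $\dist(x,z)=m$, $\dist(z,y)=n-m$ and
$$|B_m(z)\cap X|\le\alpha,\qquad |B_{n-m}(z)\cap Y|\le\beta .$$
Then $|\mathcal P|\le 8\nabla_n\,(\beta|X|+\alpha|Y|)$.
\end{lemma}

\begin{proof}
We may assume that $\mathcal P\neq\emptyset$, so $\alpha,\beta\ge1$. Regard $X$ and $Y$ as disjoint, by using two copies of any common vertex. Independently select each element of $X$ with probability $p=1/(4\alpha)$ and each element of $Y$ with probability $q=1/(4\beta)$. Call the selected elements {\it sites}, and order them arbitrarily. For a site $c$ and a vertex $w$ put
$$f_c(w)=\begin{cases}\dist(w,c)-m&\text{if }c\in X,\\ \dist(w,c)-(n-m)&\text{if }c\in Y.\end{cases}$$
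Assign every vertex $w$ with $\min_cf_c(w)\le0$ to the first site that attains the minimum. The {\it cell} of a site is the set of vertices assigned to it.

Let $w$ be in the cell of $c$, and let $w'$ lie on a geodesic from $w$ to $c$. When we pass from $w$ to $w'$, the function $f_c$ decreases by $\dist(w,w')$, and no $f_{c'}$ decreases by more. So $w'$ is also in the cell of $c$. Hence every nonempty cell induces a connected subgraph of radius at most $n$, and the adjacency graph $H$ of the nonempty cells is a depth-$n$ minor of $G$.

Take $(x,y)\in\mathcal P$ and its vertex $z$. With probability at least $pq(1-p\alpha-q\beta)=pq/2$, both $x$ and $y$ are sites and every other site $c$ has $f_c(z)>0$. Suppose that this happens, and take a geodesic from $x$ to $y$ through $z$. For a vertex $w$ on it between $x$ and $z$ we have
$$f_x(w)=-\dist(w,z),\qquad f_y(w)=\dist(w,z),\qquad f_c(w)>-\dist(w,z)\quad(c\ne x,y).$$
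So the vertices before $z$ are in the cell of $x$, and $z$ is in the cell of $x$ or of $y$. In the same way, the vertices after $z$ are in the cell of $y$. Thus these two cells form an edge of $H$. Different pairs give different edges, and taking expectations yields
$$\tfrac12pq\,|\mathcal P|\le\E|E(H)|\le\nabla_n\,\E|V(H)|\le\nabla_n\,(p|X|+q|Y|).\qedhere$$
\end{proof}

\section{From one scale to all scales}\label{s.scale}

Throughout this section $(G,o)$ is an ergodic unimodular random graph of bounded degree. The {\it mass} of a Borel, isomorphism-invariant family of ordered pairs of vertices is the expected number of its pairs that have $o$ as first coordinate. By the mass transport principle, one may equally use the second coordinate. For invariant sets $U$ and $V$, let $\Phi_r(U,V)$ be the mass of the pairs in $U\times V$ at distance $r$. Define
$$\lambda_r=\sup_{U,V}\frac{\Phi_r(U,V)}{\sqrt{\mu(U)\mu(V)}},$$
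where the supremum is over invariant sets of positive measure. Since $\Phi_r(U,V)\le b_r\min\{\mu(U),\mu(V)\}$, we have
\begin{equation}\label{e.lambda}
\lambda_0=1,\qquad \E|S_r(o)|\le\lambda_r\le b_r .
\end{equation}
For $s>0$, call $n$ an {\it $s$-record} if $\lambda_je^{-sj}\le\lambda_ne^{-sn}$ for all $0\le j\le n$. In that case $\lambda_n\ge e^{sn}$.

\begin{proposition}\label{p.scale}
Let $n$ be an $s$-record, and suppose that the integer $1\le m<n$ satisfies
\begin{equation}\label{e.m}
2^{11}\,\nabla_n\,b_m\le(1-e^{-s})^2\,e^{2sm}.
\end{equation}
Then $\lambda_n\le2^8\,\nabla_n\,b_m\,e^{n\hl}$. If $(G,o)$ is hyperfinite, then $\lambda_n\le2^8\,\nabla_n\,b_m$.
\end{proposition}

The threshold comes from \eqref{e.m}, where $b_m\approx e^{\omega m}$ is compared with $e^{2sm}$.

\begin{proof}
Choose $U$ and $V$ with $\Phi:=\Phi_n(U,V)\ge\frac12\lambda_n\sqrt{\mu(U)\mu(V)}$, and put
$$D_U=\frac{\Phi}{\mu(U)},\qquad D_V=\frac{\Phi}{\mu(V)},\qquad \theta=\frac1{2^7\nabla_n}.$$
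Then
\begin{equation}\label{e.DD}
\lambda_n^2\le4D_UD_V .
\end{equation}

\smallskip\noindent{\it Step 1: at least half of the pairs are good.}
Consider the invariant sets
$$Z_V=\{z:|B_{n-m}(z)\cap V|>\theta D_U\},\qquad Z_U=\{z:|B_{n-m}(z)\cap U|>\theta D_V\}.$$
Call a pair $(u,v)\in U\times V$ at distance $n$ {\it bad} if at least one of the following holds, and {\it good} otherwise:
\begin{enumerate}
\item[(a)] some $z\in Z_V$ has $\dist(u,z)=m$ and $\dist(z,v)=n-m$;
\item[(b)] some $z\in Z_U$ has $\dist(v,z)=m$ and $\dist(z,u)=n-m$.
\end{enumerate}
Let $\Psi=\E\big[\one_{o\in Z_V}|B_{n-m}(o)\cap V|\big]$ and $A=(1-e^{-s})^{-1}$. The definition of $Z_V$ gives $\mu(Z_V)\le\Psi/(\theta D_U)$. As $n$ is an $s$-record,
$$\Psi\le\sum_{j=0}^{n-m}\lambda_j\sqrt{\mu(Z_V)\mu(V)}\le Ae^{-sm}\lambda_n\sqrt{\frac{\Psi\,\mu(V)}{\theta D_U}} .$$
Squaring, and then using \eqref{e.DD} and \eqref{e.m}, we get
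$$\Psi\le\frac{A^2e^{-2sm}\lambda_n^2\,\mu(V)}{\theta D_U}\le\frac{4A^2e^{-2sm}}{\theta}\,\Phi\le\frac{\Phi}{4b_m}.$$
By the mass transport principle, the mass of the pairs satisfying (a) is at most
$$\E\sum_{z\in B_m(o)}\one_{z\in Z_V}|B_{n-m}(z)\cap V|=\E\big[|B_m(o)|\,\one_{o\in Z_V}|B_{n-m}(o)\cap V|\big]\le b_m\Psi\le\frac\Phi4 .$$
Exchanging the roles of $U$ and $V$ gives the same bound for (b). So the good pairs have mass at least $\Phi/2$. If $(u,v)$ is good, we call $v$ a {\it partner} of $u$ in $V$, and $u$ a partner of $v$ in $U$.

\smallskip\noindent{\it Step 2: passing to a core.}
Let $U_0=U$ and $V_0=V$. Let $U_{i+1}$ consist of the vertices of $U_i$ with at least $D_U/8$ partners in $V_i$. Let $V_{i+1}$ consist of the vertices of $V_i$ with at least $D_V/8$ partners in $U_i$. The good pairs in $(U_i\times V_i)\setminus(U_{i+1}\times V_{i+1})$ have mass at most
$$\frac{D_U}8\,\mu(U_i\setminus U_{i+1})+\frac{D_V}8\,\mu(V_i\setminus V_{i+1}).$$
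The sum of these bounds over all $i$ is at most $\Phi/4$. Hence, with $U'=\bigcap_iU_i$ and $V'=\bigcap_iV_i$, the good pairs in $U'\times V'$ have mass at least $\Phi/4$. In particular $\mu(U'),\mu(V')>0$. Each vertex has finitely many partners, so every $u\in U'$ has at least $D_U/8$ partners in $V'$, and every $v\in V'$ has at least $D_V/8$ partners in $U'$.

\smallskip\noindent{\it Step 3: the core expands.}
Let $X$ be a finite set of vertices in $U'$, let $Y$ be the set of their partners in $V'$, and let $\mathcal P$ be the set of good pairs in $X\times Y$. For $(x,y)\in\mathcal P$, take the vertex $z$ at distance $m$ from $x$ on a geodesic to $y$. Since the pair is good, $z\notin Z_V$. So Lemma \ref{l.pairs} applies with $\alpha=b_m$ and $\beta=\theta D_U$, and
$$\frac{D_U}8|X|\le|\mathcal P|\le8\nabla_n\big(\theta D_U|X|+b_m|Y|\big)=\frac{D_U}{16}|X|+8\nabla_nb_m|Y| .$$
Therefore $|Y|\ge\Lambda_U|X|$, where $\Lambda_U=D_U/(2^7\nabla_nb_m)$. Symmetrically, every finite set $X\subset V'$ has at least $\Lambda_V|X|$ partners in $U'$, where $\Lambda_V=D_V/(2^7\nabla_nb_m)$. By \eqref{e.DD},
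\begin{equation}\label{e.LL}
\Lambda_U\Lambda_V\ge\Big(\frac{\lambda_n}{2^8\nabla_nb_m}\Big)^2 .
\end{equation}

\smallskip\noindent{\it Step 4: iteration.}
On the event $o\in U'$, start from $X=\{o\}$ and take partners $2k$ times, alternately in $V'$ and in $U'$. This gives $|B_{2kn}(o)|\ge(\Lambda_U\Lambda_V)^k$ for every $k$. The event has positive probability and $\hl$ is constant, so $e^{2n\hl}\ge\Lambda_U\Lambda_V$. Together with \eqref{e.LL}, this proves the first claim.

Now suppose that $(G,o)$ is hyperfinite, and take a partition as in the definition. By the mass transport principle, $B_n(o)$ fails to lie in the class of $o$ with probability at most $b_n\eps$. For each class $P$, Step 3 gives
$$|P\cap V'|\ge\Lambda_U\,|\{u\in P\cap U':B_n(u)\subset P\}| .$$
Apply this to the class of $o$, divide by $|P|$ and take expectations. By mass transport again, $\mu(V')\ge\Lambda_U(\mu(U')-b_n\eps)$. Letting $\eps\to0$ gives $\mu(V')\ge\Lambda_U\mu(U')$, and likewise $\mu(U')\ge\Lambda_V\mu(V')$. So $\Lambda_U\Lambda_V\le1$, and \eqref{e.LL} proves the second claim.
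\end{proof}

\section{Existence of growth}

We now prove Theorems \ref{t.minor} and \ref{t.main}. By ergodic decomposition we may assume that $(G,o)$ is ergodic; the bound on $\E|B_r(o)|$ in Theorem \ref{t.minor} passes to mixtures because its constant is uniform. Put
$$h^*=\limsup_{r\to\infty}\frac1r\log\E|B_r(o)| .$$
Markov's inequality and the Borel--Cantelli lemma give $\hu\le h^*$.

\begin{proof}[Proof of Theorem \ref{t.minor}]
By Mader's theorem \cite{Ma}, there is a constant $\kappa=\kappa(t)\ge1$ such that every finite graph $H$ with no $K_t$ minor has at most $\kappa|V(H)|$ edges. So $\nabla_n\le\kappa$ for all $n$. Also $b_m\le3(d-1)^m$ for all $m$.

Let $g>\sqrt{d-1}$, suppose that $e^{\hl}\le g$, and put $s=\log g$. Since $e^{2s}>d-1$, there is an $m=m(d,t,g)\ge1$ for which \eqref{e.m} holds for every $n$. Given $r$, choose $n\in\{0,\dots,r\}$ maximizing $\lambda_ng^{-n}$. Then $n$ is an $s$-record. If $n\le m$, then $\lambda_ng^{-n}\le b_m$ by \eqref{e.lambda}. If $n>m$, then $\lambda_ng^{-n}\le2^8\kappa b_m$ by Proposition \ref{p.scale}. In both cases
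$$\E|S_r(o)|\le\lambda_r\le 3\cdot2^8\kappa(d-1)^m\,g^r .$$
Summing over the radii proves the second part of the theorem.

It follows that $e^{\hu}\le g$ for every $g>\max\{e^{\hl},\sqrt{d-1}\}$. Hence $e^{\hu}\le\max\{e^{\hl},\sqrt{d-1}\}$, which is the first part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
If $\hu\le\omega/2$ there is nothing to prove, so assume that $\hu>\omega/2$. We claim that
\begin{equation}\label{e.s}
(s-\hl)(2s-\omega)\le2s\nu\qquad\text{whenever }\omega/2<s<h^* .
\end{equation}
This is clear if $\nu\ge2s-\omega$. Otherwise fix $\tau$ with $\nu/(2s-\omega)<\tau<1$. Since $0<s<h^*$, the sequence $\lambda_ne^{-sn}$ is unbounded by \eqref{e.lambda}, so there are infinitely many $s$-records $n$. Put $m=\lceil\tau n\rceil$. Then
$$\nabla_nb_m\le e^{(\nu+\tau\omega)n+o(n)},\qquad\text{and}\qquad \nu+\tau\omega<2s\tau .$$
So \eqref{e.m} holds for all large $n$, and Proposition \ref{p.scale} gives
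$$e^{sn}\le\lambda_n\le e^{(\nu+\tau\omega+\hl)n+o(n)}$$
along the records. Thus $s-\hl\le\nu+\tau\omega$. Letting $\tau$ decrease to $\nu/(2s-\omega)$ proves \eqref{e.s}. Letting $s$ increase to $\hu$ in \eqref{e.s} gives the inequality of the theorem.

Now let $\nu=0$. Letting $s$ increase to $h^*$ in \eqref{e.s} gives $\hl=\hu=h^*$. The inequalities of Jensen and Fatou give $\liminf_r\frac1r\log\E|B_r(o)|\ge\hl$, so $h^*$ is a limit. Finally, if $(G,o)$ were hyperfinite, then the second claim of Proposition \ref{p.scale} would give $s\le\tau\omega$ for every $\tau\in(0,1)$, which contradicts $s>0$.
\end{proof}

\section{Surfaces}

We prove Theorem \ref{t.surface} by applying Theorem \ref{t.main} to graphs that approximate the metric of $M$ increasingly well. By the Bishop--Gromov inequality, balls of radius $r$ in $M$ have area at most $\pi e^r$, and balls of radius $1/2$ have area bounded below by a positive constant.

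\smallskip\noindent{\it An invariant net.}
Given $M$, take independent Poisson processes $\Pi_1,\Pi_2,\dots$ of intensity one. In round $i$, accept those points of $\Pi_i$ that are at distance more than $1$ from all other points of $\Pi_i$ and from all points accepted earlier. The set $\mathcal N$ of accepted points is $1$-separated. For a fixed $p\in M$, there is a.s.\ a round in which $\Pi_i\cap B_2(p)$ is a single point lying in $B_{1/2}(p)$, and then $\dist(p,\mathcal N)\le3/2$. So a.s.\ every point of $M$ is at distance less than $2$ from $\mathcal N$. It follows that, for a constant $C$ and all $p$ and $r$,
\begin{equation}\label{e.net}
C^{-1}\area B_{r-2}(p)\le|\mathcal N\cap B_r(p)|\le C\area B_{r+1}(p).
\end{equation}

For an integer $R\ge5$, let $G_R$ be the graph on $\mathcal N$ in which distinct points at distance at most $R$ are adjacent. It has bounded degree. Subdividing a geodesic into pieces of length at most $R-4$ shows that
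$$\frac{\dist_M(x,y)}{R}\le\dist_{G_R}(x,y)\le\frac{\dist_M(x,y)}{R-4}+1 .$$
With \eqref{e.net}, this gives
\begin{equation}\label{e.compare}
\omega(G_R)\le R,\qquad\hl(G_R)\le R\,\hl(M),\qquad\hu(G_R)\ge(R-4)\,\hu(M).
\end{equation}

To choose a root, put $\phi_x=\one_{B_2(x)}/\area B_2(x)$. Bias the law of $(M,\mathcal N,o)$ by $\sum_{x\in\mathcal N}\phi_x(o)$, which is positive and bounded, so that null events do not change. Then pick a root $x\in\mathcal N$ with probability proportional to $\phi_x(o)$. The mass transport principle for $(M,\mathcal N,o)$, applied to
$$(p,q)\mapsto\sum_{x,y\in\mathcal N}\phi_x(p)\,\phi_y(q)\,F(G_R,x,y),$$
shows that the resulting rooted graph is unimodular.

\smallskip\noindent{\it Separators.}
We claim that $\nu(G_R)=0$. Let $H$ be a subgraph of $G_R$ with $N$ vertices, and draw each edge of $H$ as a minimizing geodesic segment in $M$. Each segment meets a bounded number of others. Two minimizing segments that do not have the same pair of endpoints intersect in a point, in a segment, or not at all. So the drawing is a graph $H'$ embedded in $M$, whose $O(N)$ vertices are the vertices of $H$ and the endpoints of these intersections.

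Since $M$ has genus zero, $H'$ is planar. The weighted Lipton--Tarjan theorem \cite{LT} provides a set $Q$ of $O(\sqrt N)$ vertices of $H'$ such that each component of $H'-Q$ contains at most $2N/3$ vertices of $H$. Delete from $H$ the $O(\sqrt N)$ vertices within distance $R$ of $Q$ in $M$. The segments of the remaining edges avoid $Q$, so we have deleted a balanced separator. The claim now follows from the theorem of \cite{DN} quoted in the introduction.

\begin{proof}[Proof of Theorem \ref{t.surface}]
On the event $\hu(M)>1/2$, the inequalities \eqref{e.compare} give $\hu(G_R)>\omega(G_R)/2$ for all large $R$. By Theorem \ref{t.main}, a.s.\ for all such $R$,
$$(R-4)\,\hu(M)\le\hu(G_R)=\hl(G_R)\le R\,\hl(M).$$
Divide by $R$ and let $R\to\infty$.
\end{proof}

The first half of Theorem \ref{t.abert} follows. Rescale so that the curvature lies in $[-1,-1/4]$. By the Cartan--Hadamard theorem and volume comparison, $M$ is homeomorphic to the plane, unit balls have area at least $\pi$, and $\hl\ge1/2$. Either $\hu>1/2$ and Theorem \ref{t.surface} applies, or $\hl=\hu=1/2$.

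\section{Examples without growth}

\noindent{\bf Construction 1.}
{\it For every $d\ge3$ there is a unimodular random tree $W$ with degrees at most $d$, with $\omega=\log(d-1)$, $\hu=\omega/2$ and $\hl=0$.}

\smallskip
This is a variant of the example in \cite{T}. Let $q=d-1$. Start from the canopy tree, in which the leaves form generation $0$, every vertex has a parent in the next generation, and every vertex that is not a leaf has $q$ children. It is unimodular if the root lies in generation $k$ with probability proportional to $q^{-k}$. Let $l_j=2^{3^j}$, and replace every edge between generations $l_j$ and $l_j+1$ by a path of length $l_j^2$. Since $\sum_jq^{-l_j}l_j^2<\infty$, the new tree $W$ is unimodular after the usual size-biased choice of root \cite[Section 9]{AL}. It contains arbitrarily large balls of the $d$-regular tree, so $\omega=\log q$.

Fix a leaf $x$, and let $x_j$ be its ancestor in generation $l_j$. The ball of radius $l_j^2$ around $x$ lies in the subtree below $x_j$ together with the path above $x_j$. So it has $O(q^{l_j})$ vertices, and $\hl=0$. On the other hand, $x_j$ is at distance $(1+o(1))l_j$ from each of the $q^{l_j}$ leaves below it. So $\hu\ge\frac12\log q$, and equality holds by Theorem \ref{t.minor}.

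\medskip
\noindent{\bf Construction 2.}
{\it For every integer $\ell\ge1$ there is a unimodular random graph with degrees at most $31$, with lower growth rate $6>\sqrt{30}$, and with $\hu-\hl=\frac{\log2}{2\ell}$ and $\nu\le\frac{3\log2}{\ell}$.}

\smallskip
As in \cite{MT}, we take a product with a regular tree, but we use the strong product. Let $W_\ell$ be the tree of Construction 1 for $d=3$, with every edge subdivided into $\ell$ edges. Let $G$ be the strong product of the $7$-regular tree $T_7$ and $W_\ell$: distinct vertices are adjacent if in each coordinate they are equal or adjacent. The mass transport principle holds in each coordinate, so $G$ is unimodular. Its degrees are at most $8\cdot4-1=31$. Its balls are products of balls, so
$$\hl=\log6,\qquad\hu=\log6+\frac{\log2}{2\ell},\qquad\omega=\log6+\frac{\log2}{\ell}.$$

To bound $\nu$, root $T_7$ and consider a depth-$r$ minor of $G$. Each set representing a vertex of the minor projects to a subtree of $T_7$, whose vertex closest to the root we call its top. Choose a set $C$ whose top $a$ is farthest from the root. Every set adjacent to $C$ then contains a vertex whose first coordinate is $a$ or the parent of $a$. The second coordinate of that vertex is within distance $3r+1$ of the second coordinate of the center of $C$. So every depth-$r$ minor has a vertex of degree at most $2b_{3r+1}(W_\ell)$. Deleting such vertices one at a time gives $\nabla_r\le2b_{3r+1}(W_\ell)$, and hence $\nu\le3\log2/\ell$.

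For these graphs Theorem \ref{t.main} gives $\hu-\hl\le3\nu$, while in fact $\hu-\hl\ge\nu/6$.

\medskip
\noindent{\bf Construction 3.}
{\it For every $K>2$ there is a finite-area surface with curvature in $[-K^2,-1]$ whose universal cover has no growth rate.}

\smallskip
Rooted at a uniform point of a fundamental domain, such a cover is unimodular \cite{AB}, so this completes the proof of Theorem \ref{t.abert}. Following \cite{DPPS}, we let the curvature oscillate in a cusp. Fix $2<k<K$ and $0<\delta<k-2$. We can then choose $\sigma$ and $s$ with
$$1<\frac{k+\delta}{2+2\delta}<\sigma<s<\frac{k}{2+\delta}.$$
Take a finite-area hyperbolic surface with a single cusp $[0,\infty)\times\R/\mathbb Z$, on which the metric is $dt^2+e^{-2t}d\theta^2$. We call $t$ the depth. Replace the metric on the cusp by $dt^2+e^{-2u(t)}d\theta^2$, where $u$ is chosen as follows. Let $\eta>0$ be small, let $D_1$ be large, and put $D_{j+1}=D_j^2$ and $I_j=[\delta D_j,(1+\delta)D_j]$. Take $u$ smooth, with $u(0)=0$, $1\le u'\le k$ and $|u''|\le\eta$, such that $u'=k$ on every $I_j$ and $u'=1$ at distance more than $k/\eta$ from $\bigcup_jI_j$.

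The area is finite, and the curvature in the cusp is $u''-(u')^2\in[-k^2-\eta,-1+\eta]$. For small $\eta$, a constant rescaling puts the curvature in $[-K^2,-1]$; we work with the unscaled metric. If $D_1$ is large, then $u(t)=t$ up to depth $T=\delta D_1/2$. Also $u(t)\le2\sigma t$ for all $t$, because $\sup_t u(t)/t\to(k+\delta)/(1+\delta)$ as $D_1\to\infty$.

Let $\Gamma$ be the deck group of the universal cover. The cusp lifts to disjoint horoballs. Let $\mathcal H=[0,\infty)\times\R$ be one of them, let $o=(0,0)\in\mathcal H$, and let $p\in\Gamma$ act on $\mathcal H$ by $\theta\mapsto\theta+1$. Write $\dist_0$ for the original hyperbolic distance.

\smallskip\noindent{\it The upper growth.}
From $o$, go straight to depth $(1+\delta)D_j$, move a distance at most $1$ at that depth, and return straight to a depth between $\delta D_j$ and $\delta D_j+1$. These paths have length at most $(2+\delta)D_j+1$, and their endpoints fill an area of at least $e^{k(D_j-1)}$. So $\hu\ge k/(2+\delta)>s$.

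\smallskip\noindent{\it Counting the orbit.}
We claim that if $D_1$ is large, then
\begin{equation}\label{e.poincare}
\sum_{\gamma\in\Gamma}e^{-s\dist(o,\gamma o)}<\infty .
\end{equation}
Consider the excursions into horoballs of the geodesic from $o$ to $\gamma o$ that go deeper than $T$, and let their lengths be $\rho_1,\dots,\rho_N\ge2T$. The remaining pieces have lengths $\tau_0,\dots,\tau_N$, which are the same in both metrics. The $i$-th excursion stays at depth at most $\rho_i/2$, so it changes $\theta$ by at most $\rho_ie^{\sigma\rho_i}$. Its endpoints are within distance $1$ of orbit points on the boundary of its horoball. Hence we can write $\gamma=\gamma_0p^{n_1}\gamma_1\cdots p^{n_N}\gamma_N$, where
$$\dist_0(o,\gamma_io)\le\tau_i+2,\qquad|n_i|\le\rho_ie^{\sigma\rho_i}+2 .$$
As $s>\sigma$ and $\rho_i\ge2T$, we have $e^{-s\rho_i}\le Ce^{-\eps T}(1+|n_i|)^{-1-\eps}$, where $C,\eps>0$ depend only on $s$ and $\sigma$. As $s>1$, the number $L=e^{2s}\sum_\gamma e^{-s\dist_0(o,\gamma o)}$ is finite. So the sum in \eqref{e.poincare} is at most $\sum_{N\ge0}L^{N+1}(C'e^{-\eps T})^N$, where $L$ and $C'$ do not depend on $T$. This is finite for large $T$.

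\smallskip\noindent{\it The lower growth.}
Let $R=\delta D_{j+1}/2$ with $j$ large. On $[0,R+2]$ we have $t\le u(t)\le t+O(D_j)=t+o(R)$. The points of $B_R(o)$ outside the horoballs are within bounded distance of $\Gamma o$, so by \eqref{e.poincare} they fill an area $O(e^{sR})$. Every other point of $B_R(o)$ can be reached from some $\gamma o$ by a path in $\gamma\mathcal H$ of length at most $\rho=R+2-\dist(o,\gamma o)$. For a given $\gamma$, such a path changes $\theta$ by at most $\rho e^{u(\rho)}$, so the endpoints fill an area of at most $2\rho e^{u(\rho)}\le e^{s\rho+o(R)}$. Summing over $\gamma$ and using \eqref{e.poincare}, we obtain $\area B_R(o)\le e^{sR+o(R)}$. Therefore $\hl\le s<\hu$.

\end{document}
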